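\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zu}{\widehat{\mathbb Z}^{\times}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\OO}{\mathrm O}
\newcommand{\hdg}{\mathrm{hdg}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

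\title{Counting elliptic fibrations of arbitrary index on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count all elliptic fibrations, with or without a section, on any complex projective K3 surface up to automorphisms. In Picard number at least three the answer is a derived invariant, and we bound it from both sides by powers of the discriminant with optimal exponents. Several classical families are worked out.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a complex projective K3 surface with Néron--Severi lattice \(S_X\), transcendental lattice \(T_X\) and Picard number \(\rho\). By an \emph{elliptic fibration} we mean a morphism \(X\to\mathbb P^1\) whose general fiber is a smooth curve of genus one, up to automorphisms of the base. We do not require a section. Let \(\cF_X\) be the set of these fibrations. Sterk~\cite{Sterk} showed that
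\[
 N(X)=|\cF_X/\Aut(X)|
\]
is finite. Here we compute this number for every \(X\).

A fibration with fiber class \(E\) has an \emph{index} \(d\), the positive generator of the ideal \(E\cdot S_X\), and a \emph{frame}
\[
 W=E^\perp/\Z E,
\]
a negative definite lattice of rank \(\rho-2\). The frame determines the index, since \(d^2|\det W|=|\det S_X|\). The fibration is \emph{jacobian}, that is, it has a section, exactly when \(d=1\). We write \(\mult_X(W)\) for the number of \(\Aut(X)\)-orbits of fibrations with frame isometric to \(W\).

The jacobian case is understood. After work of Oguiso~\cite{Oguiso} on Kummer surfaces and bounds by Braun, Kimura and Watari~\cite{BKW}, Festi and Veniani~\cite{FV} proved that a frame of index one satisfies
\begin{equation}\label{eq:FV}
 \mult_X(W)=|H\backslash\OO(A)/\OO^\sharp(W)|.
\end{equation}
Here \(A\) is the discriminant group of \(S_X\), and the subgroups \(H\) and \(\OO^\sharp(W)\) come from the Hodge isometries of \(T_X\) and the isometries of \(W\). Their proof uses three consequences of the splitting \(S_X\cong\bU\oplus W\): the lattice \(S_X\) is alone in its genus, \(\OO(S_X)\) surjects onto \(\OO(A)\), and the frame determines the \(\OO(S_X)\)-orbit of \(E\). All three can fail without a section.

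Less is known in higher index. Ma~\cite[\S4]{Ma1} studied the elliptic fibrations on all Fourier--Mukai partners of \(X\) taken together, in terms of orbits of isotropic vectors in hyperbolic lattices. For \(\rho=2\), Meinsma and Shinder~\cite{MS} described this set by isotropic elements of \(A\). Orbits of isotropic vectors were counted by Duke~\cite{Duke} for a special class of ternary forms. The corresponding problem for Enriques surfaces was solved by Brandhorst and González-Alonso~\cite{BG}.

Our main result, Theorem~\ref{thm:main}, removes the section from \eqref{eq:FV}. For \(\rho\geq3\) and every \(W\),
\[
 \mult_X(W)=\frac1{|\FM(X)|}\sum_x\,\bigl|H_x\backslash\OO(x^\perp/\langle x\rangle)/\OO^\sharp(W)\bigr|.
\]
The sum is over the \(H\)-orbits of isotropic elements \(x\in A\) for which \(x^\perp/\langle x\rangle\) is the discriminant form of \(W\). The group \(H_x\) is induced by the stabilizer of \(x\), and \(\FM(X)\) is the set of Fourier--Mukai partners. Formula \eqref{eq:FV} is the case \(x=0\). The sum resembles Ma's formula for twisted partners~\cite{Ma2}. It counts the fibrations on all partners at once, and the main point is that they are shared out equally. This is false for \(\rho=2\), a case we settle in Proposition~\ref{prop:two}. For \(\rho=1\) there are no elliptic fibrations.

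The formula also determines how fast \(N(X)\) grows with \(D=|\det S_X|\). Theorem~\ref{thm:growth} gives the optimal lower and upper exponents for each \(\rho\geq3\). For instance, \(N(X)=D^{(\rho-3)/2+o(1)}\) if \(\rho\geq13\), and this fails for each \(\rho\) from \(3\) to \(12\). As a consequence, only finitely many lattices of rank at least \(4\) occur as \(S_X\) for elliptic K3 surfaces with \(N(X)\) below a given bound.

Finally, we complete the count for the very general members of the five families treated in~\cite{FV}. The number \(N(X)\) is
\begin{itemize}
\item \(11\) for the Barth--Peters family;
\item \(122\) for Kummer surfaces of products of elliptic curves;
\item \(896\) for Jacobian Kummer surfaces;
\item \(842\) for double planes branched along six lines;
\item \(32\) for the Apéry--Fermi pencil.
\end{itemize}

\subsection*{Contents of the paper}
The counting formula is proved in Section~\ref{sec:main} and the bounds in Section~\ref{sec:growth}. Section~\ref{sec:examples} contains the examples.

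\section{Main theorem}\label{sec:main}

We first translate the problem into one about marked lattices with an isotropic vector, and classify these objects. Strong approximation then allows us to compare different marked lattices.

\subsection{Lattices}
Lattices are even and nondegenerate, and we put \(Q(v)=v^2/2\). The discriminant group \(L^\sharp=L^\vee/L\) carries a quadratic form \(q\) with values in \(\Q/2\Z\) and a bilinear form \(b\) with values in \(\Q/\Z\). An isometry \(\gamma\) of \(L\) induces \(\gamma^\sharp\in\OO(L^\sharp)\), and these elements form the subgroup \(\OO^\sharp(L)\). The divisibility \(\dv(v)\) is the positive generator of \(v\cdot L\). For vectors of \(L_p=L\otimes\Z_p\) we take it to be a power of \(p\). The hyperbolic plane is \(\bU\), root lattices are negative definite, and \(L(n)\) is \(L\) with its form multiplied by \(n\). The number of primes dividing \(n\) is \(\omega(n)\).

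We use four results of Nikulin \cite[1.9.4, 1.9.5, 1.6.1, 1.12.4]{Nikulin}.
\begin{enumerate}
\item[(N1)] Lattices with the same signature and discriminant form are isometric over every \(\Z_p\), hence over \(\Q\).
\item[(N2)] The map \(\OO(L_p)\to\OO(L_p^\sharp)\) is surjective.
\item[(N3)] Unimodular overlattices of \(R\oplus W\) in which both summands are primitive correspond to isometries \(W^\sharp\to R(-1)^\sharp\).
\item[(N4)] A lattice of signature \((t_+,t_-)\) embeds primitively in some unimodular lattice of signature \((l_+,l_-)\) if \(l_+\equiv l_-\pmod 8\), \(t_\pm\leq l_\pm\) and \(2(t_++t_-)\leq l_++l_-\).
\end{enumerate}

\subsection{Preliminary results}
Write \(S=S_X\), \(A=S^\sharp\) and \(D=|A|\). We identify \(A\) with \(T_X(-1)^\sharp\) by means of \(H^2(X,\Z)\). Let \(H\subset\OO(A)\) be the image of the group \(\OO_\hdg(T_X)\) of Hodge isometries. The latter is finite cyclic of bounded order, contains \(-\id\), and acts faithfully on \(H^{2,0}(X)\) \cite[Ch.~3]{Huybrechts}. Put
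\[
 \Gamma=\{\gamma\in\OO(S):\gamma^\sharp\in H\}.
\]
The first lemma is standard, cf.~\cite[\S4]{Ma1}.

\begin{lemma}\label{lem:torelli}
The fiber class gives a bijection from \(\cF_X/\Aut(X)\) to the set of \(\Gamma\)-orbits of primitive isotropic vectors of \(S\).
\end{lemma}
\begin{proof}
Elliptic fibrations correspond to primitive nef isotropic classes~\cite{PSS}. For a primitive isotropic vector in the closure of the positive cone, the orbit under the Weyl group contains exactly one nef class \cite[Ch.~8]{Huybrechts}. The group \(\Gamma\) contains \(-\id\) and the Weyl group. By the Torelli theorem~\cite{PSS}, the stabilizer of the nef cone in \(\Gamma\) is the image of \(\Aut(X)\). So the map is surjective, and every element of \(\Gamma\) has the form \(\pm w\alpha\), with \(w\) in the Weyl group and \(\alpha\) induced by an automorphism. If \(\pm w\alpha(E)=E'\) for fiber classes \(E,E'\), then the sign is positive and \(\alpha(E)=E'\).
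\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that \(\eta\in\OO_\hdg(T_X)\) has order \(n>1\) and that \(\eta^\sharp\) fixes \(x\in A\setminus\{0\}\). Then \(x\) has prime order \(p\) and \(n\) is a power of \(p\).
\end{lemma}
\begin{proof}
Let \(\Phi_n\) be the cyclotomic polynomial. The kernel of \(\Phi_n(\eta)\) is a primitive sublattice whose complexification contains \(H^{2,0}(X)\), so it equals \(T_X\). Hence \(\Phi_n(1)x=0\). Now \(\Phi_n(1)=p\) if \(n\) is a power of a prime \(p\), and \(\Phi_n(1)=1\) otherwise.
\end{proof}

\begin{definition}
A \emph{marked lattice} is a lattice \(L\) of signature \((1,\rho-1)\) with an isometry \(\varphi\colon L^\sharp\to A\). Let \(\cM\) be the set of their isomorphism classes. Let \(\cP\) be the set of isomorphism classes of triples \((L,\varphi,E)\), where \((L,\varphi)\) is a marked lattice and \(E\in L\) is primitive and isotropic. The subset \(\cP_W\) is defined by \(E^\perp/\Z E\cong W\).
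\end{definition}

The group \(\OO(A)\) acts on \(\cM\) and \(\cP\) through the marking. Hosono, Lian, Oguiso and Yau~\cite{HLOY} proved that
\begin{equation}\label{eq:HLOY}
 \FM(X)\cong H\backslash\cM,
\end{equation}
where the partner corresponding to \((L,\varphi)\) has Néron--Severi lattice \(L\). Two triples \((S,\id,E)\) and \((S,\id,E')\) lie in one \(H\)-orbit if and only if \(E'\in\Gamma E\). By Lemma~\ref{lem:torelli}, \(\mult_X(W)\) is therefore the size of the fiber over \((S,\id)\) of the forgetful map
\begin{equation}\label{eq:forget}
 H\backslash\cP_W\longrightarrow H\backslash\cM.
\end{equation}

\begin{definition}
For \(x\in A\) with \(q(x)=0\), put \(A_x=x^\perp/\langle x\rangle\). The \emph{frame genus} \(\cW_x\) is the set of classes of negative definite lattices \(W\) of rank \(\rho-2\) with \(W^\sharp\cong A_x\). We call \(x\) \emph{admissible} if \(\cW_x\neq\emptyset\).
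\end{definition}

We attach to a triple \((L,\varphi,E)\) the invariants familiar from the study of cusps~\cite{Scattone}. Put \(d=\dv(E)\), \(e=E/d\) and \(W=E^\perp/\Z E\). Then \(e\) is primitive in \(L^\vee\), and \(x=\varphi(e)\) is isotropic of order \(d\). Let \(Y=\{v\in L^\vee:v\cdot e=0\}\). Restriction of linear forms to \(E^\perp\) identifies \(Y/\Z e\) with \(W^\vee\). Since \(e\cdot L=\Z\), the map \(\varphi\colon Y\to x^\perp\) is surjective, and its kernel is \(E^\perp\). Thus \(\varphi\) induces an isometry \(\psi\colon W^\sharp\to A_x\).

These invariants are complete. For \(\rho=2\) this is essentially the classification in~\cite{MS}.

\begin{proposition}\label{prop:class}
The map \((L,\varphi,E)\mapsto(x,W,\psi)\) is an \(\OO(A)\)-equivariant bijection from \(\cP\) to the set of triples consisting of an isotropic \(x\in A\), a lattice \(W\in\cW_x\), and an isometry \(\psi\colon W^\sharp\to A_x\) taken modulo \(\OO(W)\).
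\end{proposition}
\begin{proof}
Equivariance is clear. Fix \((x,W,\psi)\) and let \(d\) be the order of \(x\). Choose
\begin{itemize}
\item an element \(y\in A\) with \(b(x,y)=1/d\), and a lift \(c\in\Q\) of \(q(y)\);
\item a homomorphism \(\lambda\colon W^\vee\to x^\perp\) lifting \(\psi\);
\item a homomorphism \(\beta\colon W^\vee\to\Q\) lifting \(w\mapsto b(y,\lambda(w))\).
\end{itemize}
Extend the rational form of \(W^\vee\) to \(M=\Z e\oplus W^\vee\oplus\Z f\) by
\[
 e^2=0,\qquad e\cdot w=0,\qquad e\cdot f=1/d,\qquad f\cdot w=\beta(w),\qquad f^2=c.
\]
This form has signature \((1,\rho-1)\), and \(|\det M|=1/(d^2|A_x|)=1/D\). Define \(\pi\colon M\to A\) by \(e\mapsto x\), \(w\mapsto\lambda(w)\), \(f\mapsto y\). It is surjective, and \(q(\pi(v))\equiv v^2\pmod{2\Z}\). So \(L=\ker\pi\) is an even lattice contained in \(M^\vee\). Both \(L\) and \(M^\vee\) have determinant \(\pm D\), hence \(L=M^\vee\). Thus \(\pi\) is a marking of \(L\), and \((L,\pi,de)\) has invariants \((x,W,\psi)\). This proves surjectivity.

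Now let \((L',\varphi',E')\) have the same invariants, and define \(e'\) and \(Y'\) as above. Choose a splitting \(s\colon W^\vee\to Y'\). The difference \(\varphi's-\lambda\) takes values in \(\langle x\rangle\). After changing \(s\) by a homomorphism \(W^\vee\to\Z e'\), we have \(\varphi's=\lambda\). Choose \(f'\in L'^\vee\) with \(\varphi'(f')=y\). After adding a vector of \(L'\), we have \(e'\cdot f'=1/d\). As \(e'\cdot L'^\vee=\frac1d\Z\), it follows that
\[
 L'^\vee=\Z e'\oplus s(W^\vee)\oplus\Z f'.
\]
The numbers \(\mu(w)=f'\cdot s(w)-\beta(w)\) and \(k=(f'^2-c)/2\) are integers. Replace \(s(w)\) by \(s(w)-\mu(w)E'\) and \(f'\) by \(f'-kE'\). The images in \(A\) do not change, and now \(f'\cdot s(w)=\beta(w)\) and \(f'^2=c\). We obtain an isometry \(M\to L'^\vee\) which sends \(e\) to \(e'\) and commutes with the maps to \(A\). This proves injectivity.
\end{proof}

By the proposition, the group \(\Zu=\prod_p\Z_p^\times\) acts on each \(\cP_W\) by
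\[
 u\cdot(x,W,\psi)=(ux,W,\psi).
\]
This action commutes with that of \(\OO(A)\). In rank two it appears in~\cite{MS}, where it describes the passage to coprime Jacobians.

Let \(m\) be the greatest common divisor of the integers \(Q(v)\), \(v\in S\). By (N1), it divides all products \(v\cdot v'\) in any marked lattice. The first step of the next proof recalls the group structure on \(\cM\) found by Miranda and Morrison~\cite{MM}.

\begin{proposition}\label{prop:trans}
Suppose that \(\rho\geq3\) and \(\cF_X\neq\emptyset\). Then \(\cM\) is an abelian group killed by \(2\), on which \(\Zu\times\OO(A)\) acts by translations, and the following hold.
\begin{enumerate}
\item The forgetful map \(\cP\to\cM\) is equivariant.
\item The group \(\Zu\times\OO(A)\) is transitive on \(\cM\).
\item If \(\omega(m)\leq1\), then \(\Zu\) is transitive on \(\cM\).
\item \(|\cM|\leq2^{2\omega(D)+1}\).
\end{enumerate}
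\end{proposition}
\begin{proof}
Let \(V=S\otimes\Q\), and let \(G\) be the orthogonal group of \(V\) over the finite adeles. Let \(K=\prod K_p\), where \(K_p\) is the kernel of \(\OO(S_p)\to\OO(S_p^\sharp)\). For \(g\in G\), the lattice \(gS\subset V\) with completions \(g_pS_p\) is marked by \(g^{-1}\). By (N1) and (N2) this gives a bijection \(\OO(V)\backslash G/K\cong\cM\).

Let \(\theta\) be the spinor norm, normalized to take the value \(Q(v)\) on the reflection in \(v\). Let \(G'\subset G\) be the subgroup on which \(\det\) and \(\theta\) are trivial at every prime. The quotient \(G/G'\) is abelian and killed by \(2\). Since \(V\) is indefinite of dimension at least \(3\), strong approximation \cite[104:4]{OMeara} says that \(\OO(V)\cap G'\) is dense in \(G'\). Hence \(G'\subset\OO(V)\,gKg^{-1}\) for all \(g\), so \(\OO(V)gK=\OO(V)G'gK\). Therefore
\[
 \cM\cong G/\OO(V)G'K.
\]
An element \(h\in\OO(A)\) acts as translation by the class of any lift of \(h^{-1}\) to \(\prod\OO(S_p)\). We let \(u\in\Zu\) act as translation by the class of an element with determinant \(1\) and spinor norm \(u\). Such an element is constructed next, and its class depends only on \(u\).

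(1) Take a triple \((L,\varphi,E)\) with \((L,\varphi)=(gS,g^{-1})\). Choose an isotropic \(F\in V\) with \(E\cdot F=1\). For a finite idele \(u\), define \(t_u\in G\) by
\[
 t_u(E)=u^{-1}E,\qquad t_u(F)=uF,\qquad t_u=\id\ \text{ on }\langle E,F\rangle^\perp.
\]
It is a product of the reflections in \(E-F\) and \(E-uF\), so it has determinant \(1\) and spinor norm \(u\). Let \(u\in\Zu\). Then \(E\) is primitive in \(t_uL\), with the same divisibility \(d\) as in \(L\). The first invariant of \((t_uL,\varphi t_u^{-1},E)\) is \(\varphi(uE/d)=ux\). The invariants \(W\) and \(\psi\) are unchanged, because \(t_u\) acts trivially on \(E^\perp/E\). So this triple is \(u\cdot(L,\varphi,E)\), and its image in \(\cM\) is the class of \(t_ug\).

(2), (3) For each \(p\) choose \(v_p\in S_p\) with \(Q(v_p)\Z_p=m\Z_p\). The reflection
\[
 r_p(z)=z-\frac{z\cdot v_p}{Q(v_p)}\,v_p
\]
lies in \(\OO(S_p)\), and it lies in \(K_p\) if \(p\nmid m\). Given \(g\in G\), there is an element \(r\in\prod\OO(S_p)\), with each component equal to \(r_p\) or \(\id\), such that \(gr\) has determinant \(1\) everywhere. The spinor norm of \(gr\) is a unit at almost all primes \cite[92:5]{OMeara}. It can thus be written as \(au\) with \(a\in\Q^\times\) and \(u\in\Zu\). Then \(gr\in t_at_uG'\) with \(t_a\in\OO(V)\), which proves (2). If \(\omega(m)\leq1\), we first multiply \(g\) by a rational reflection, if needed, to make \(\det g_p=1\) for \(p\mid m\). Then \(r\in K\), which proves (3).

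(4) The argument shows that \(\cM\) is generated by the \(r_p\) with \(p\mid m\) and by the image of \(\Zu\). By (1) the map \(\Zu\to\cM\) factors through \((\Z/D\Z)^\times\), which has at most \(\omega(D)+1\) generators. Since \(m\mid D\), the bound follows.
\end{proof}

\subsection{Statement and corollaries}
For a lattice \(W\), let \(I(W)\) be the set of isotropic \(x\in A\) with \(A_x\cong W^\sharp\). Let \(H_x\subset\OO(A_x)\) be the image of the stabilizer of \(x\) in \(H\).

\begin{theorem}\label{thm:main}
Let \(X\) be a complex projective K3 surface of Picard number \(\rho\geq3\), and let \(W\) be an even negative definite lattice of rank \(\rho-2\). Then
\[
 \mult_X(W)=\frac1{|\FM(X)|}\sum_{x\in H\backslash I(W)}\bigl|H_x\backslash\OO(A_x)/\OO^\sharp(W)\bigr|.
\]
\end{theorem}

\begin{remark}
We view \(\OO^\sharp(W)\) inside \(\OO(A_x)\) through any isometry \(W^\sharp\cong A_x\). The choice does not affect the number of double cosets. If \(W^\sharp\cong A\), then \(I(W)=\{0\}\) and \(|\FM(X)|=1\) (see \S\ref{sec:guide}), so we recover \eqref{eq:FV}.
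\end{remark}

\begin{corollary}\label{cor:derived}
Let \(\rho\geq3\). The frames occurring on \(X\) are exactly the members of the genera \(\cW_x\), and the indices are exactly the orders of the admissible elements. Every Fourier--Mukai partner \(X'\) of \(X\) satisfies \(\mult_{X'}(W)=\mult_X(W)\) for all \(W\), and \(N(X')=N(X)\).
\end{corollary}
\begin{proof}
Each summand in the theorem is positive. Partners have Hodge isometric transcendental lattices \cite[Ch.~16]{Huybrechts}, so the right-hand side is the same for all of them.
\end{proof}

\begin{corollary}\label{cor:general}
If \(\rho\geq3\) and \(H=\{\pm\id\}\), then
\[
 N(X)=\frac1{|\FM(X)|}\sum_{\pm x}j(x),\qquad j(x)=\sum_{W\in\cW_x}[\OO(A_x):\OO^\sharp(W)],
\]
where \(x\) runs over the isotropic elements of \(A\) up to sign.
\end{corollary}
\begin{proof}
In this case \(H_x\subset\{\pm\id\}\subset\OO^\sharp(W)\).
\end{proof}

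\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:class}, the set \(\cP_W\) is finite and
\[
 |H\backslash\cP_W|=\sum_{x\in H\backslash I(W)}|H_x\backslash\OO(A_x)/\OO^\sharp(W)|.
\]
In view of \eqref{eq:HLOY}, it remains to show that all fibers of \eqref{eq:forget} have the same size. If \(\cF_X=\emptyset\), then \(S\otimes\Q\) is anisotropic and \(\cP=\emptyset\) by (N1). So we may assume that Proposition~\ref{prop:trans} applies.

Suppose that \(\omega(m)\leq1\). The action of \(\Zu\) commutes with \(H\), so it descends to both sides of \eqref{eq:forget}. The map is equivariant and the action on the target is transitive. Hence the fibers have equal size.

Suppose that \(\omega(m)\geq2\). Now we also need \(\OO(A)\), which may fail to normalize \(H\), so we count before dividing by \(H\). The group \(\Zu\times\OO(A)\) is transitive on \(\cM\), so all fibers of \(\cP_W\to\cM\) have the same size \(n\). The group \(H\) acts on \(\cM\) by translations, so all its orbits have the same size \(k\). For any \((x,W,\psi)\in\cP_W\), the order of \(x\) is the divisibility of a vector in a marked lattice. It is therefore a multiple of \(m\), and is neither \(1\) nor a prime. By Lemma~\ref{lem:fixed}, \(H\) acts freely on \(\cP_W\). Every fiber of \eqref{eq:forget} thus has \(nk/|H|\) elements. \qed

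\subsection{Picard number two}
If \(\rho=2\) and \(\cF_X\neq\emptyset\), then \(S\) has a Gram matrix \(\left(\begin{smallmatrix}2a&d\\d&0\end{smallmatrix}\right)\) with \(d>0\). For \(\OO_\hdg(T_X)=\{\pm\id\}\) the following criterion goes back to van Geemen, see \cite[\S3.1]{MS}.

\begin{proposition}\label{prop:two}
In this situation \(N(X)=1\) if \(a\equiv\pm1\pmod d\), or if \(S\cong\bU(2)\) and \(H\) is nontrivial. Otherwise \(N(X)=2\).
\end{proposition}
\begin{proof}
There are two isotropic lines, and the isometries exchanging them are the reflections. By Lemma~\ref{lem:torelli}, \(N(X)=1\) if \(\Gamma\) contains a reflection \(\gamma\), and \(N(X)=2\) otherwise.

The negative of a reflection is again a reflection. The reflection in a primitive vector \(v\) preserves \(S\) and acts trivially on \(A\) if and only if \(Q(v)=\pm1\), because \(v\cdot S^\vee=\Z\). So a reflection with \(\gamma^\sharp=\pm\id\) exists if and only if \(s(as+dt)=\pm1\) is solvable in integers. This means \(a\equiv\pm1\pmod d\).

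Suppose instead that \(\gamma^\sharp=\eta^\sharp\neq\pm\id\) with \(\eta\in\OO_\hdg(T_X)\). Then \(\eta^2\neq\id\) acts trivially on \(A\neq0\). By Lemma~\ref{lem:fixed}, \(A\) is killed by a prime \(p\) and the order of \(\eta^2\) is a power of \(p\). If \(p\) were odd, \(\eta\) or \(-\eta\) would be a power of \(\eta^2\), and \(\eta^\sharp=\pm\id\). So \(p=2\) and \(d=2\). The discriminant form of \([2]\oplus[-2]\) has no nontrivial isometry, hence \(S\cong\bU(2)\). Conversely, \(|\OO(A)|=2\) for \(S\cong\bU(2)\), so a nontrivial \(H\) gives \(\Gamma=\OO(S)\).
\end{proof}

\begin{remark}
The lattices with \((a,d)=(1,7)\) and \((2,7)\) lie in one genus, since \(2\) is a square modulo \(49\). By \eqref{eq:HLOY} they belong to a pair of Fourier--Mukai partners, which have \(N=1\) and \(N=2\). So the hypothesis \(\rho\geq3\) in Theorem~\ref{thm:main} is necessary.
\end{remark}

\subsection{Guidelines}\label{sec:guide}
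To apply Theorem~\ref{thm:main}, one lists the \(H\)-orbits of isotropic elements of \(A\). Each summand is then a computation with a definite lattice, of the kind carried out in~\cite{FV}. The denominator equals \(1\) whenever \(A\) is generated by \(\rho-2\) elements \cite[1.14.2]{Nikulin}. This covers all surfaces with \(\rho\geq12\) and all surfaces with a jacobian fibration. In general, \(\cM\) is computed from the lattices \(S_p\) in~\cite{MM}, and Shimada~\cite{Shimada} gives an algorithm for the action of a given element of \(\OO(A)\).

\section{Optimal bounds}\label{sec:growth}

In this section \(\rho\geq3\) and \(\cF_X\neq\emptyset\). We write \(f\lesssim g\) if for every \(\varepsilon>0\) there is a constant \(C_\varepsilon\), independent of \(X\), with \(f\leq C_\varepsilon D^\varepsilon g\). We write \(f\approx g\) if \(f\lesssim g\lesssim f\). The number of divisors of \(D\) is \(\approx1\), and so is \(c^{\omega(D)}\) for fixed \(c>0\). The letter \(c\) denotes positive absolute constants, which may change from line to line.

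\subsection{Statement}

\begin{theorem}\label{thm:growth}
Let \(X\) be an elliptic K3 surface with \(\rho\geq3\), and let \(D=|\det S_X|\). Then
\[
 D^{\frac{\rho-3}2-\kappa^-_\rho}\lesssim N(X)\lesssim D^{\frac{\rho-3}2+\kappa^+_\rho},
\]
where
\[
\begin{array}{c|cccc}
 &\rho=3,4&5\leq\rho\leq11&\rho=12&13\leq\rho\leq20\\ \hline
 \kappa^-_\rho&0&1/(2\rho-8)&0&0\\
 \kappa^+_\rho&2/\rho&2/\rho&1/20&0
\end{array}
\]
Neither exponent can be improved for any \(\rho\).
\end{theorem}

\begin{corollary}
For every \(n\), only finitely many lattices of rank at least \(4\) are Néron--Severi lattices of K3 surfaces with \(1\leq N(X)\leq n\).
\end{corollary}
\begin{proof}
The lower exponent is at least \(1/2\) for \(\rho\geq4\), so \(D\) is bounded.
\end{proof}

The corollary fails in rank \(3\). Indeed, Theorem~\ref{thm:main} gives \(N(X)=1\) for \(S\cong\bU\oplus[-2p]\) and every prime \(p\).

\subsection{Reduction to a weighted count}
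Define
\[
 Z(X)=\sum_{x\text{ admissible}}\ord(x)^{3-\rho}.
\]

\begin{proposition}\label{prop:Z}
We have \(N(X)\approx D^{(\rho-3)/2}Z(X)\).
\end{proposition}
\begin{proof}
The order of \(H\) is bounded, and so is that of \(\OO(W)\), by Minkowski's bound for finite subgroups of \(\mathrm{GL}_{18}(\Z)\). Moreover \(|\FM(X)|\approx1\) by Proposition~\ref{prop:trans}(4). Theorem~\ref{thm:main} gives
\[
 N(X)\approx\sum_{x\text{ admissible}}\mu_x,\qquad \mu_x=\sum_{W\in\cW_x}\frac{|\OO(A_x)|}{|\OO(W)|}.
\]
Put \(n=\rho-2\). Since \(|A_x|=D/\ord(x)^2\), it suffices to prove \(\mu_x\approx|A_x|^{(n-1)/2}\).

By (N4), a member of \(\cW_x\) embeds primitively in a negative definite unimodular lattice of rank \(48\). Let \(R\) be its orthogonal complement, of rank \(r=48-n\). By (N3),
\[
 \mu_x=\sum_\Lambda\frac{|\{\text{primitive embeddings }R\hookrightarrow\Lambda\}|}{|\OO(\Lambda)|},
\]
where \(\Lambda\) runs over all such unimodular lattices. Siegel's formula for primitive representations (\cite{Siegel1}, see also \cite[\S6.8]{Kitaoka}) evaluates this sum as
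\[
 \mu_x=c_n|\det R|^{(n-1)/2}\prod_p\alpha_p .
\]
Here \(c_n>0\) depends only on \(n\), and \(\alpha_p>0\) is the primitive local density. As \(\Lambda\) is unimodular, Hensel's lemma shows that \(p^{48r-r(r+1)/2}\alpha_p\) is the number of injective linear maps \(R/pR\to\Lambda/p\Lambda\) preserving \(Q\). This number is classical \cite[\S1.3, \S5.6]{Kitaoka}:
\[
 \alpha_p=(1-p^{-24})\bigl(1+\chi_p\,p^{-(n-s_p)/2}\bigr)\prod_{n-s_p<2i<48}(1-p^{-2i}).
\]
In this formula \(s_p\) is the dimension of the subspace of the radical of \(R/pR\) on which \(Q\) vanishes. The symbol \(\chi_p\) is \(0\) if the quotient of \(R/pR\) by that subspace has odd dimension. Otherwise it is \(1\) or \(-1\), according as the quotient is split or not.

The group \(R^\sharp\) has order \(|A_x|\) and at most \(n\) generators, so \(s_p\leq n\). Being nonzero, all \(\alpha_p\) lie between two positive absolute constants. Thus the primes dividing \(2D\) contribute \(\approx1\). For the other primes \(s_p=0\). If \(n\neq2\), their contribution is bounded above and below. If \(n=2\), it is \(\approx L(1,\chi)\), where \(\chi\) is the character of \(\Q(\sqrt{-|A_x|})\). Finally \(L(1,\chi)\approx1\) by Siegel's theorem~\cite{Siegel2}.
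\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:gauss}
Write the \(p\)-part of \(A\) as \(A_p\cong\bigoplus_{i=1}^\ell\Z/p^{a_i}\Z\), with \(a_i\geq0\) and \(\ell\geq2\). For \(j\geq0\), put \(\delta_i=\min(|a_i-j|,j)\). The number \(\nu\) of isotropic elements killed by \(p^j\) satisfies
\[
 \nu\leq(j+1)\,p^{-j}\prod_{i=1}^\ell p^{\min(a_i,j)+\delta_i/\ell}.
\]
\end{lemma}
\begin{proof}
Let \(C\) be the subgroup killed by \(p^j\). It has order \(\prod p^{\min(a_i,j)}\), and \(q(C)\subset p^{-j}\Z/2\Z\). Hence
\[
 \nu=\frac1{2p^j}\sum_{t\bmod 2p^j}g(t),\qquad g(t)=\sum_{x\in C}\exp\bigl(\pi\sqrt{-1}\,t\,q(x)\bigr).
\]
Expanding \(|g(t)|^2\) gives \(|g(t)|^2\leq|C||C_t|\), where \(C_t\) is the radical of the form \(tb\) on \(C\). The orthogonal complement of \(C\) in \(A_p\) is \(p^jA_p\), so \(C_t=\{x\in C:tx\in p^jA_p\}\). Write \(\gcd(t,p^j)=p^{j-k}\). Computing in each cyclic factor, we find \([C:C_t]=\prod p^{\max(k-\delta_i,0)}\). Since \(\ell\geq2\),
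\[
 |g(t)|\leq|C|\prod_ip^{-(k-\delta_i)/\ell}=|C|\,p^{-k}\prod_ip^{\delta_i/\ell}.
\]
Each \(k\in\{0,\dots,j\}\) arises from at most \(2p^k\) values of \(t\), and the claim follows.
\end{proof}

\begin{proposition}\label{prop:upper}
We have \(Z(X)\lesssim D^{\kappa^+_\rho}\).
\end{proposition}
\begin{proof}
Let \(\nu_d\) be the number of isotropic elements killed by \(d\). It is multiplicative in \(d\), and it suffices to show \(\nu_d\,d^{3-\rho}\lesssim D^{\kappa_\rho^+}\) for \(d\mid D\).

Lemma~\ref{lem:gauss} with \(\ell=\rho\) gives
\[
 \nu_{p^j}\,p^{j(3-\rho)}\leq(j+1)\prod_ip^{e_i},\qquad e_i=\min(a_i,j)-j+\frac{2j+\delta_i}\rho.
\]
If \(a_i\geq j\), then \(e_i\leq(j+a_i)/\rho\leq2a_i/\rho\). If \(a_i<j\), then \(e_i=-\delta_i+(2a_i+3\delta_i)/\rho\leq2a_i/\rho\). The factors \(j+1\) multiply to the number of divisors of \(d\), so we obtain the exponent \(2/\rho\).

The group \(A\cong T_X^\sharp\) is also generated by \(22-\rho\) elements. For \(\rho=12\) we take \(\ell=10\) and get the same inequality with \(e_i=\min(a_i,j)-j+\delta_i/10\). This is negative if \(a_i<j\). If \(a_i\geq j\), it is at most \(a_i/20\), because \(\delta_i\leq a_i/2\). For \(\rho\geq13\) we simply have \(\nu_d\leq d^9\leq d^{\rho-3}\).
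\end{proof}

\subsection{The lower bound}
Let \(J_p\subset A_p\) be the set of classes \(E/\dv(E)\) of primitive isotropic vectors \(E\in S_p\), and put \(Z_p=\sum_{x\in J_p}\ord(x)^{3-\rho}\).

\begin{lemma}\label{lem:local}
We have \(Z(X)\geq\prod_{p\mid D}Z_p\).
\end{lemma}
\begin{proof}
Let \(x\in A\) have components \(x_p\in J_p\), given by vectors \(E_p\). The smooth projective quadric \(Q=0\) has a rational point, so it satisfies weak approximation. Hence there is a primitive isotropic \(E\in S\) which is as close as we like to a unit multiple of \(E_p\), for every \(p\mid D\). Then \(x\) generates the same subgroup of \(A\) as \(E/\dv(E)\), so \(x\) is admissible.
\end{proof}

\begin{proposition}\label{prop:lower}
We have \(Z(X)\gtrsim D^{-\kappa^-_\rho}\).
\end{proposition}
\begin{proof}
If \(\rho\geq12\), then \(T_X\) embeds primitively in a unimodular lattice of signature \((2,18)\) by (N4). The complement lies in \(\cW_0\), so \(Z(X)\geq1\). For \(\rho\leq11\) it suffices, by Lemma~\ref{lem:local}, to prove \(Z_p\geq c\,|A_p|^{-\kappa_\rho^-}\).

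We first bound \(Z_p\) below by an integral. Give \(S_p\) the Haar measure of volume \(1\). For large \(k\), let \(Y_k\) be the set of primitive \(v\in S_p\) with \(Q(v)\equiv0\pmod{p^k}\). For \(v\in Y_k\) we have \(\dv(v)\mid D\), so Hensel's lemma shows that the class of \(v/\dv(v)\) lies in \(J_p\).

Fix a class \(E/d\in J_p\), of order \(d\). The vectors of \(Y_k\) with this class have the form \(v=E+dz\), where \(z\in S_p\) solves
\[
 (E/d)\cdot z+Q(z)\equiv0\pmod{p^k/d^2}.
\]
Modulo \(p\) the left side is a nonzero polynomial of degree at most \(2\), so it has at most \(2p^{\rho-1}\) zeros. Its gradient at \(z\) is \(v/d\), which is primitive in \(S_p^\vee\). Hence these \(z\) have measure at most \(2d^2p^{-k}\), and the corresponding \(v\) have measure at most \(2d^{2-\rho}p^{-k}\). Summing over the classes gives
\begin{equation}\label{eq:integral}
 Z_p\geq\frac{p^k}2\int_{Y_k}\dv(v)\,dv .
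\end{equation}

Let \(p\) be odd. Choose an orthogonal basis \(b_1,\dots,b_\rho\) of \(S_p\) such that the valuations \(a_i\) of \(Q(b_i)\) are nondecreasing. Then \(\prod p^{a_i}=|A_p|\). Let \(s\) be minimal such that the span of \(b_1,\dots,b_s\) contains a nonzero isotropic vector. Then \(2\leq s\leq\min(5,\rho)\). Put \(a=a_s\), and put \(f_i=\lceil(a-a_i)/2\rceil\) for \(i<s\) and \(f_i=0\) for \(i\geq s\). For \(v=\sum p^{f_i}y_ib_i\) with \(y\in\Z_p^\rho\), we have
\[
 \dv(v)\geq p^{\lceil a/2\rceil},\qquad Q(v)=p^a\sum_i\xi_iy_i^2 .
\]
Here all \(\xi_i\) lie in \(\Z_p\), those with \(i<s\) have valuation \(0\) or \(1\), and \(\xi_s\) is a unit.

Recall that for diagonal forms \(F_0,F_1\) with unit coefficients, \(F_0\oplus pF_1\) is isotropic if and only if \(F_0\) or \(F_1\) is isotropic modulo \(p\). By minimality of \(s\), the form \(\sum_{i<s}\xi_iy_i^2\) therefore represents \(-\xi_s\) modulo \(p\). A form in \(\rho-1\) variables over \(\mathbb F_p\) takes each of its nonzero values at least \((1-1/p)p^{\rho-2}\) times. So \(\sum\xi_iy_i^2\) has at least \((1-1/p)^2p^{\rho-1}\) zeros modulo \(p\) with \(y_s\neq0\). They are nonsingular, and the vectors \(v\) above them are primitive. These vectors fill a subset of \(Y_k\) of measure at least \(c\,p^{a-k-\sum f_i}\). By \eqref{eq:integral},
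\begin{equation}\label{eq:Zp}
 Z_p\geq c\,p^{\,a+\lceil a/2\rceil-\sum f_i}.
\end{equation}

We always have \(f_i\leq\lceil a/2\rceil\), and \(f_i\leq\lfloor a/2\rfloor\) if \(\xi_i\) is a unit. At least one \(\xi_i\) with \(i<s\) is a unit. If \(s\leq4\), it follows that \(\sum f_i\leq a+\lceil a/2\rceil\), so \(Z_p\geq c\). If \(s=5\), exactly two of \(\xi_1,\dots,\xi_4\) are units, since they define an anisotropic form. Then \(\sum f_i\leq2a\) and \(Z_p\geq c\,p^{-a/2}\). Since \(p^{(\rho-4)a}\leq|A_p|\), the claim holds for odd \(p\).

For \(p=2\) we may lose bounded powers of \(2\). A Jordan splitting provides orthogonal vectors \(b_i\) whose span contains \(2S_2\), with \(\prod2^{a_i}\leq|A_2|\). Define \(s,a,f_i,\xi_i\) as before. After rescaling the \(b_i\) by units, \(\sum_{i\leq s}\xi_iy_i^2\) belongs to a fixed finite list of forms. Fix a nontrivial zero \(y^0\in\Z_2^s\) of each form in the list. Then \(y^0_s\neq0\) by minimality of \(s\). Apply Hensel's lemma in the variable \(y_s\) on a small neighborhood of \((y^0,0)\), whose radius depends only on the list. It shows that the vectors \(v\) in this neighborhood with \(Q(v)\equiv0\pmod{2^k}\) have measure at least \(c\,2^{a-k-\sum f_i}\). As \(f_s=0\), they all become primitive after division by the same bounded power of \(2\). This division shifts \(k\) by a bounded amount and changes measure and divisibility by bounded factors. Thus \eqref{eq:Zp} holds again, and the estimate \(f_i\leq a/2+1\) finishes the proof.
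\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
The bounds follow from Propositions~\ref{prop:Z}, \ref{prop:upper} and~\ref{prop:lower}. For optimality we give sequences of lattices with \(D\to\infty\). By (N4) and the surjectivity of the period map, every lattice of signature \((1,\rho-1)\) with \(\rho\leq11\) occurs as \(S_X\). So does \(\bU\oplus W\) for \(W\) negative definite of rank \(10\). Below, \(p\) runs over the odd primes.

\emph{Upper exponent, \(\rho\leq11\).} Take \(S=S_0(p)\) with \(S_0=\bU\oplus\bA_1^{\rho-2}\). The set \(J_p\) consists of all nonzero isotropic vectors of \(S_0/pS_0\), so \(|J_p|\geq c\,p^{\rho-1}\). By Lemma~\ref{lem:local}, \(Z(X)\geq c\,p^2\geq c\,D^{2/\rho}\).

\emph{Upper exponent, \(\rho=12\).} Take \(S=\bU\oplus W\) with \(W=\bA_1^{10}(p^2)\), and let \(e,f\) be the standard basis of \(\bU\). For \(w\in W\setminus pW\), the vector \(pe-(Q(w)/p)f+w\) is isotropic. In \(S_p\) it is primitive of divisibility \(p\), with class \(w/p\). So \(J_p\) contains all \(p^{10}-1\) elements of order \(p\), and \(Z(X)\geq c\,p\geq c\,D^{1/20}\).

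\emph{Lower exponent, \(5\leq\rho\leq11\).} Take \(S=\bD_4\oplus L(4^k)\) with \(L=[2]\oplus\bA_1^{\rho-5}\), so that \(D=2^{\rho-2}4^{k(\rho-4)}\). A sum of four squares is divisible by \(8\) only if all of them are even. Hence a vector \(v\in\bD_4\) with \(4\mid Q(v)\) lies in \(2\bD_4\). It follows that the \(\bD_4\)-component of an isotropic vector of \(S\) lies in \(2^k\bD_4\), so every index is divisible by \(2^k\). At most \(4d^{\rho-4}\) elements of \(A\) have order \(d\). By Corollary~\ref{cor:derived},
\[
 Z(X)\leq\sum_{j\geq k}4\cdot2^{-j}=8\cdot2^{-k}\lesssim D^{-1/(2\rho-8)}.
\]

\emph{Lower exponent, \(\rho=3,4,12\).} Take \(S=\bU\oplus\bA_1^{\rho-3}\oplus[-2p]\). All isotropic elements lie in the \(2\)-part of \(A\), so \(Z(X)\) is bounded.

For \(\rho\geq13\) the two exponents agree. Moreover \(D\) is unbounded, since every lattice of signature \((2,20-\rho)\) occurs as \(T_X\) by (N4). \qed

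\section{Examples}\label{sec:examples}

In all examples we assume \(\OO_\hdg(T_X)=\{\pm\id\}\), which holds for very general members of the families. Then Corollary~\ref{cor:general} applies.

\subsection{Five classical families}
The following table treats the families listed in the introduction, in the same order. The numbers \(j(0)\) of jacobian fibrations are quoted from \cite[\S3]{FV}.

\begin{theorem}
For the lattices \(T_X\) below, all non-jacobian elliptic fibrations have index \(2\), and \(N(X)\) is given by the last column.
\begin{center}
\upshape
\begin{tabular}{lcccc}
\toprule
\(T_X\)&\(j(0)\)&isotropic \(x\neq0\)&\(j(x)\)&\(N(X)\)\\
\midrule
\(\bU\oplus\bU(2)\)&7&2&2&11\\
\(\bU(2)^2\)&59&9&7&122\\
\(\bU(2)^2\oplus[-4]\)&491&15&27&896\\
\(\bU(2)^2\oplus[-2]^2\)&482&15&24&842\\
\(\bU\oplus[12]\)&32&0&--&32\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
In all cases \(\rho\geq12\), so \(|\FM(X)|=1\). We work in \(T_X^\sharp\) and put \(\mathbf u=\bU(2)^\sharp\). In the first row \(A_x=0\), and \(j(x)=2\) is the number of definite unimodular lattices of rank \(16\). The form \(\mathbf u^2\) has \(9\) nonzero isotropic elements and \(6\) elements with \(q=1\). In the second row \(A_x\cong\mathbf u\), so \(j(x)\) is the number \(j(0)\) of the first row. In the last row \(k^2/12\in2\Z\) forces \(12\mid k\).

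In the remaining rows \(T_X^\sharp=\mathbf u^2\oplus B\), where \(B\) is the discriminant form of \([-4]\) or \([-2]^2\). Exactly one nonzero \(z\in B\) has integral square, and \(q(z)=1\). So there are \(9+6\) nonzero isotropic elements \(x\), all of order \(2\). Each has \(x^\perp/\langle x\rangle\cong\mathbf u\oplus B\). This is clear for \(x\in\mathbf u^2\). Otherwise \(x=y_1+y_2+z\) for a standard basis \(y_1,y_2\) of a summand \(\mathbf u\), and \(w\mapsto w+2b(w,z)y_1\) embeds \(B\) isometrically in \(x^\perp\). By the relations in \cite[1.8.2]{Nikulin}, we have \(\mathbf u\oplus B\cong R^\sharp\) with \(R=\bD_4\oplus\bD_5\) or \(R=\bD_4\oplus\bD_6\), respectively.

We now follow the Kneser--Nishiyama method~\cite{Nishiyama}. By (N3), \(j(x)\) is the number of primitive embeddings of \(R\) in Niemeier lattices \(\Lambda\), counted as maps and up to \(\OO(\Lambda)\). The proper overlattices of \(\bD_4\oplus\bD_k\), \(k=5,6\), are isometric to \(\bD_{k+4}\). Hence an embedding is primitive exactly when the two summands land in different components of the root system. The numbers of Weyl group orbits of embeddings in one component are as follows.
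\[
\begin{array}{c|ccccc}
 \bD_k\hookrightarrow&\bD_k&\bD_n\ (n>k)&\bE_6&\bE_7&\bE_8\\ \hline
 k=4&6&3&1&1&1\\
 k=5&2&1&2&1&1\\
 k=6&2&1&0&2&1
\end{array}
\]
It remains to divide by the symmetries of the glue code \cite[Ch.~16]{CS}. In the relevant lattices, these act transitively on ordered pairs of distinct components of given types \(\bD\) or \(\bE\). The three classes of \(\bD_4\hookrightarrow\bD_n\) and the two classes of \(\bD_6\hookrightarrow\bE_7\) remain distinct under the full orthogonal group of the component. The two classes of \(\bD_5\) in \(\bD_5\) or \(\bE_6\) are exchanged by \(-\id\). In \(\bD_6^4\), the two classes of \(\bD_6\hookrightarrow\bD_6\) are exchanged by the symmetry transposing the two unused components. We obtain
\[
\begin{array}{c|ccccccccc}
 &\bD_{16}\bE_8&\bE_8^3&\bD_{12}^2&\bD_{10}\bE_7^2&\bD_8^3&\bA_{11}\bD_7\bE_6&\bE_6^4&\bD_6^4&\bA_7^2\bD_5^2\\ \hline
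 k=5&4&1&3&5&3&4&1&3&3\\
 k=6&4&1&3&9&3&1&0&3&0
\end{array}
\]
The rows add up to \(27\) and \(24\).
\end{proof}

\subsection{A family with nontrivial Fourier--Mukai partners}
Our last example shows the effect of the denominator.

\begin{theorem}
Let \(S_X\cong(\bU\oplus\bE_8)(p)\) for an odd prime \(p\). Then
\[
 N(X)=\frac{(p^5-1)(p^4+1)\,|\OO_8^+(\mathbb F_p)|}{\gcd(4,p-1)\,|\OO(\bE_8)|}.
\]
\end{theorem}
\begin{proof}
The group \(A\) is a split quadratic space of dimension \(10\) over \(\mathbb F_p\). It has \((p^5-1)(p^4+1)\) nonzero isotropic elements, and \(0\) is not admissible. For \(x\neq0\) we have \(\cW_x=\{\bE_8(p)\}\), and \(\OO(\bE_8)\) injects into \(\OO(A_x)=\OO_8^+(\mathbb F_p)\).

It remains to show that \(|\FM(X)|=|\cM|\) equals \(\gcd(4,p-1)/2\). By Proposition~\ref{prop:trans}, \(\cM\) is a quotient of \(\mathbb F_p^\times/\mathbb F_p^{\times2}\). The class of \(-1\) is trivial in \(\cM\), because \(t_{-1}\) is rational. This settles \(p\equiv3\pmod4\). The group \(\OO(\bU\oplus\bE_8)\) is generated by \(-\id\) and reflections in roots, so its elements have spinor norm \(\pm1\). For \(p\equiv1\pmod4\) it therefore does not surject onto \(\OO(A)\), and \(|\cM|=2\).
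\end{proof}

\end{document}
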